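\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Reinforced partially hinged plates]{Symmetry and symmetry breaking for the first frequency of reinforced partially hinged plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the first eigenvalue of a partially hinged rectangular plate among densities with given bounds and given mass. We prove that every optimal pair is symmetric and strictly monotone in the longitudinal variable, as conjectured by Berchio and Falocchi. The transversal part of their conjecture is true for narrow plates, where the optimal density is unique, and false for wide plates. For densities depending only on the transversal variable, we remove both upper bounds on the density from the minimization theorem of Berchio, Falocchi, Ferrero and Ganguly, we enlarge the admissible class and we prove uniqueness. For narrow plates we also find the exact threshold beyond which it is better to reinforce only one free edge. The main tool is a representation of the Green function as a positive superposition of heat kernels.
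\end{abstract}

\maketitle

\section{Introduction}

In the model of Ferrero and Gazzola \cite{FG}, the deck of a suspension bridge is a thin plate
$$\Omega=(0,\pi)\times(-\ell,\ell),$$
hinged along the sides $x=0$, $x=\pi$ and free along the other two. If the plate has density $p$ and Poisson ratio $\sigma$, its normal modes solve
\begin{equation}\label{weight}
\begin{cases}
\Delta^2u=\lambda\,p(x,y)\,u&\text{in }\Omega\\
u=u_{xx}=0&\text{on }\{0,\pi\}\times(-\ell,\ell)\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0&\text{on }(0,\pi)\times\{\pm\ell\}.
\end{cases}
\end{equation}
The stability of the deck depends on its frequencies, so one wants to know how they react when the material is redistributed. Given $0<\alpha<1<\beta$, set
$$P_{\alpha,\beta}:=\Big\{p\in L^\infty(\Omega):\ \alpha\le p\le\beta\text{ a.e.},\ \int_\Omega p=|\Omega|\Big\}.$$
We study the first eigenvalue $\lambda_1(p)$ of \eqref{weight} and the problem
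\begin{equation}\label{CP}
\lambda_{\alpha,\beta}:=\inf_{p\in P_{\alpha,\beta}}\lambda_1(p).
\end{equation}
For membranes this is the composite membrane problem, where both symmetry and symmetry breaking occur, see \cite{CGIKO}. For clamped and for fully hinged plates we refer to \cite{CV,CV2}.

Problem \eqref{CP} was introduced by Berchio, Falocchi, Ferrero and Ganguly \cite{BFFG}. They proved that minimizers exist and take only the values $\alpha$ and $\beta$. They also considered the even weights $p(y)$ which are at most $1$ in a central strip and at least $1$ outside. In this class they showed that it is optimal to put the dense material along the two free edges, provided that
\begin{equation}\label{old}
\beta<\min\{1/\lambda_1(1),\,16(1-\sigma^2)\}.
\end{equation}
This is a strong restriction: since $\lambda_1(1)>1-\sigma^2$, for $\sigma=0.2$ it forces $\beta<1.042$. Their numerical results suggested that \eqref{old} is not needed.

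Later, Berchio and Falocchi \cite{BF1} proved that the Green function is positive for $\sigma\in[0,1)$, and conjectured the same for $\sigma\in(-1,0)$. Positivity makes the second bound in \eqref{old} superfluous, but not the first. Higher eigenvalues are treated in \cite{BF3}. The most precise information on \eqref{CP} that we know of is in \cite{BF2}: an optimal eigenfunction $u>0$ is either symmetric about $x=\pi/2$, or strictly larger than its mirror image on one half of the plate. In \cite[Section 3.2]{BF2} it is conjectured that some optimal eigenfunction satisfies
\begin{align}
&u(\pi-x,y)=u(x,y)\ \text{ in }\overline\Omega,\qquad u_x>0\ \text{ in }(0,\pi/2)\times[-\ell,\ell],\tag{C1}\label{C1}\\
&y\,u_y(x,y)>0\quad\text{for }0<x<\pi,\ 0<|y|\le\ell.\tag{C2}\label{C2}
\end{align}

In the present paper we prove \eqref{C1} for all optimal pairs and all values of the parameters. For $\sigma\in(0,1)$ we prove \eqref{C2} for narrow plates and we disprove it for wide plates. We also show that the minimization result of \cite{BFFG} holds without \eqref{old} and in a larger class, and we examine how far this class can be extended.

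As in \cite{BF2}, which builds on \cite{BGW,FGW}, we apply polarization to a dual problem. There, only the line $x=\pi/2$ could be used. We are able to use every vertical line, because the Fourier coefficients of the Green function turn out to be completely monotone in the square of the frequency. This reduces the problem to reflection inequalities for the heat kernel, of a kind familiar in symmetrization theory \cite{BS}. The bound \eqref{old} is removed by a different argument, based on cutting and dilating the cross section.

The paper is organised as follows. Section \ref{s:not} fixes the notation and Section \ref{s:main} contains the statements. In Section \ref{s:green} we study the Green function. The results on \eqref{CP} are proved in Section \ref{s:2d}, and those on weights $p=p(y)$ in Section \ref{s:1d}.

\section{Notations and known results}\label{s:not}

We always assume $\ell>0$, $-1<\sigma<1$ and $0<\alpha<1<\beta$, and we set
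$$\theta:=\frac{1-\alpha}{\beta-\alpha},\qquad \overline y:=(1-\theta)\ell .$$
Thus $\theta$ is the fraction of $\Omega$ occupied by the dense material. The letters $c,C$ and the symbol $O(\cdot)$ refer to positive constants depending only on $\alpha,\beta,\sigma$.

Let $H^2_*$ be the space of the functions in $H^2(\Omega)$ vanishing for $x\in\{0,\pi\}$, with
$$\|u\|_*^2:=\int_\Omega\big(u_{xx}^2+u_{yy}^2+2\sigma u_{xx}u_{yy}+2(1-\sigma)u_{xy}^2\big),\qquad
\lambda_1(p)=\min_{u\in H^2_*\setminus\{0\}}\frac{\|u\|_*^2}{\int_\Omega pu^2}.$$
We call $(p,u)$ an \emph{optimal pair} if $p$ achieves \eqref{CP} and $u$ is a first eigenfunction of $p$. Optimal pairs exist by \cite[Theorem 3.2]{BFFG}. The same compactness argument gives a minimizer in every weakly$^*$ closed set of weights with values in $[\alpha,\beta]$, for every $\sigma\in(-1,1)$.

If $u=\sum_{m\ge1}\varphi_m(y)\sin(mx)$, then $\|u\|_*^2=\frac\pi2\sum_m\langle\varphi_m,\varphi_m\rangle_m$, where $\langle\cdot,\cdot\rangle_m$ is the scalar product in $H^2(-\ell,\ell)$ defined by
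$$\langle\varphi,\varphi\rangle_m:=\int_{-\ell}^\ell\big((\varphi''-\sigma m^2\varphi)^2+2(1-\sigma)m^2\varphi'^2+(1-\sigma^2)m^4\varphi^2\big)\,dy .$$
In particular $(1-\sigma^2)/\beta\le\lambda_{\alpha,\beta}\le\lambda_1(1)\le1$. For every real $m>0$ we denote by $g_m(y,\eta)$ the Green function of the associated problem
\begin{equation}\label{ode}
\begin{cases}
\varphi''''-2m^2\varphi''+m^4\varphi=f&\text{in }(-\ell,\ell)\\
\varphi''-\sigma m^2\varphi=\varphi'''-(2-\sigma)m^2\varphi'=0&\text{at }\pm\ell .
\end{cases}
\end{equation}
The Green function of the plate is
\begin{equation}\label{G}
G(x,y;\xi,\eta)=\frac2\pi\sum_{m=1}^\infty g_m(y,\eta)\sin(mx)\sin(m\xi),
\end{equation}
and we write $\G$ for the integral operator with kernel $G$. Since $1/\lambda_1(p)$ is the largest eigenvalue of $\sqrt p\,\G\sqrt p$, we have
\begin{equation}\label{dual}
\frac1{\lambda_1(p)}=\max_{f\in L^2(\Omega)\setminus\{0\}}\frac{\int_\Omega f\,\G f}{\int_\Omega f^2/p},
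\end{equation}
and the maximizers are the functions $f=pu$ with $u$ a first eigenfunction.

The following result will be used only for wide plates.

\begin{proposition}[{\cite[Theorem 2.1]{BF1}}]\label{p:BF}
If $\sigma\in[0,1)$ and $y,\eta\in[-\ell,\ell]$, the sequence $m^3g_m(y,\eta)$, $m=1,2,\dots$, is positive and decreasing.
\end{proposition}

Finally, we recall the result that we improve. Let $\overline P_{\alpha,\beta}$ be the set of the even, piecewise continuous weights $p=p(y)\in P_{\alpha,\beta}$ such that $p\le1$ in $[0,z]$ and $p\ge1$ in $[z,\ell)$ for some $z\in(0,\ell)$. Let
$$\overline p(y):=\alpha\quad\text{if }|y|<\overline y,\qquad\overline p(y):=\beta\quad\text{if }|y|\ge\overline y .$$

\begin{proposition}[{\cite[Theorem 3.5]{BFFG}}]\label{p:old}
Let $\sigma\in(0,1/2)$ and assume \eqref{old}.
\begin{itemize}
\item[$(i)$] If $p_1,p_2\in\overline P_{\alpha,\beta}$ and, for some $z\in(0,\ell)$, $p_1\le p_2$ in $[0,z]$ and $p_1\ge p_2$ in $[z,\ell)$, then $\lambda_1(p_1)\le\lambda_1(p_2)$.
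\item[$(ii)$] The weight $\overline p$ minimizes $\lambda_1$ in $\overline P_{\alpha,\beta}$.
\end{itemize}
\end{proposition}

\section{Main results}\label{s:main}

By Theorem \ref{t:green} below, $\lambda_1(p)$ is simple and its eigenfunctions have one sign. We always take them positive. Our first result concerns the unrestricted problem \eqref{CP}.

\begin{theorem}\label{t:x}
Let $\sigma\in(-1,1)$ and $\ell>0$. Every optimal pair $(p,u)$ satisfies \eqref{C1}. Moreover, there exist $b>0$ and a continuous function $\gamma:[-\ell,\ell]\to[0,\pi/2)$ such that $p=\beta$ a.e. in the set
$$\{u>b\}=\{(x,y)\in\Omega:\ |x-\pi/2|<\gamma(y)\}$$
and $p=\alpha$ a.e. in its complement.
\end{theorem}

In the transversal direction the answer depends on the width.

\begin{theorem}\label{t:y}
Let $\sigma\in(0,1)$. There exist $0<\ell_0\le\ell_1$, depending on $\alpha,\beta,\sigma$, with the following properties.
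\begin{itemize}
\item[$(i)$] If $\ell<\ell_0$, problem \eqref{CP} has a unique minimizer. Its eigenfunction is even in $y$ and $u_{yy}>0$ in $(0,\pi)\times[-\ell,\ell]$, so that \eqref{C2} holds. Moreover, $\|\gamma-\theta\pi/2\|_\infty\to0$ as $\ell\to0$.
\item[$(ii)$] If $\ell>\ell_1$, no optimal pair satisfies $u_y(\cdot,0)\equiv0$. Hence \eqref{C2} fails for every optimal pair, no minimizer is even in $y$, and the minimizer is not unique.
\end{itemize}
\end{theorem}

Next we consider weights depending only on $y$. We replace $\overline P_{\alpha,\beta}$ with the larger class
$$Q_{\alpha,\beta}:=\Big\{p=p(y)\text{ even}:\ \alpha\le p\le\beta,\ \int_0^yp\le y\ \text{ for all }y\in[0,\ell]\Big\},$$
in which $p-1$ may change sign any number of times.

\begin{theorem}\label{t:min}
Let $\sigma\in[0,1)$, $\ell>0$ and $0<\alpha<1<\beta$ be arbitrary.
\begin{itemize}
\item[$(i)$] The weight $\overline p$ is the unique minimizer of $\lambda_1$ in $Q_{\alpha,\beta}$, hence in $\overline P_{\alpha,\beta}$. Its eigenfunction is $\overline\varphi(y)\sin x$, with $\overline\varphi$ even and $\overline\varphi'>0$ in $(0,\ell)$.
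\item[$(ii)$] If $\ell\coth\ell\le\frac{1+\sigma}{1-\sigma}$, then $\overline p$ is the unique minimizer among all even weights $p=p(y)\in P_{\alpha,\beta}$.
\end{itemize}
\end{theorem}

For $\sigma=0.2$, statement $(ii)$ covers all $\ell\le1.28$. One may hope that evenness can be dropped as well. For narrow plates this depends on whether $\beta$ is below or above an explicit threshold.

\begin{theorem}\label{t:thr}
Let $\sigma\in(0,1)$ and $\beta\ne\beta_*:=\frac{1+3\sigma}{1+\sigma}$, and let $\ell$ be small enough, depending on $\alpha,\beta,\sigma$. Consider the minimization of $\lambda_1$ among all $p=p(y)\in P_{\alpha,\beta}$. If $\beta<\beta_*$, the unique minimizer is $\overline p$. If $\beta>\beta_*$, the minimizers are the two weights equal to $\beta$ in a strip of width $2\theta\ell$ along one free edge and to $\alpha$ elsewhere.
\end{theorem}

Two other natural extensions are false. In Lemma \ref{l:hom} we recall that, for $\sigma\in(0,1)$, $\lambda_1(1)$ converges to some $\mu_*\in(0,1)$ as $\ell\to\infty$.

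\begin{proposition}\label{p:sharp}\
\begin{itemize}
\item[$(i)$] If $\sigma\in(0,1)$, $\beta>1/\mu_*$ and $\ell$ is large, statement $(i)$ of Proposition \ref{p:old} is false. Hence, for that statement, the bound $\beta<1/\lambda_1(1)$ is asymptotically sharp.
\item[$(ii)$] For every $\ell>0$ there exist $\alpha,\beta$ and $\sigma>0$ such that $\overline p$ is not a minimizer among the even weights $p=p(y)\in P_{\alpha,\beta}$.
\end{itemize}
\end{proposition}

Our proofs do not give explicit values of $\ell_0$ and $\ell_1$, and we do not know whether one can take $\ell_0=\ell_1$. Nor do we classify the minimizers among all weights $p(y)$ for arbitrary $\ell$.

We end with the result behind Theorem \ref{t:x}. Denote by
$$H_t(x,\xi):=\frac2\pi\sum_{m=1}^\infty e^{-m^2t}\sin(mx)\sin(m\xi)$$
the Dirichlet heat kernel of $(0,\pi)$.

\begin{theorem}\label{t:green}
Let $\sigma\in(-1,1)$. For all $y,\eta\in[-\ell,\ell]$ there exists a nonzero positive measure $\nu_{y,\eta}$ on $(0,\infty)$ such that
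\begin{equation}\label{mix}
G(x,y;\xi,\eta)=\int_0^\infty H_t(x,\xi)\,d\nu_{y,\eta}(t)\qquad\text{for all }x,\xi\in(0,\pi).
\end{equation}
In particular, $G>0$ for $x,\xi\in(0,\pi)$.
\end{theorem}

This gives a short proof of the positivity theorem of \cite{BF1} and extends it to $\sigma\in(-1,0)$, as conjectured there.

\section{A representation formula for the Green function}\label{s:green}

Explicit expressions of $g_m$ are given in \cite{BFFG,BF1}. We start from the same fundamental solution, but we choose a basis of the homogeneous equation in which all coefficients are positive. Set
$$\kappa:=\frac{1-\sigma}{3+\sigma}\in(0,1),\qquad z:=2m\ell,\qquad\tau:=\frac{\kappa z}{\sinh z}\in(0,\kappa),\qquad k(r):=(1+2r)e^{-r},$$
and, with $r_\pm(y):=m(\ell\mp y)$,
$$E_\pm:=e^{-r_\pm},\qquad F_\pm:=k(r_\pm),\qquad N_\pm:=\kappa F_\pm+e^{-z}E_\mp .$$

\begin{lemma}\label{l:g}
For all $m>0$ and $y,\eta\in[-\ell,\ell]$ we have
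\begin{equation}\label{formula}
\begin{split}
8m^3g_m(y,\eta)={}&2(1+m|y-\eta|)e^{-m|y-\eta|}+\frac1\kappa\sum_\pm E_\pm(y)E_\pm(\eta)\\
&+\frac{1}{\kappa(1-e^{-2z})(1-\tau^2)}\sum_\pm N_\pm(y)\big(N_\pm(\eta)+\tau N_\mp(\eta)\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $|\eta|<\ell$. The first term on the right is $8m^3$ times a fundamental solution of the equation in \eqref{ode}. We add to it $\sum_\pm(X_\pm E_\pm(y)+Y_\pm F_\pm(y))$, which solves the homogeneous equation, and we determine the constants $X_\pm,Y_\pm$.

Near $y=\pm\ell$ we use the variable $r=r_\pm(y)$. Since $r_\mp=z-r$, the sum equals
$$\big(F_\pm(\eta)+e^{-z}X_\mp+2ze^{-z}Y_\mp\big)e^r+Y_\pm k(r)+\big(E_\pm(\eta)+e^{-z}Y_\mp\big)k(-r)+X_\pm e^{-r}.$$
In this variable the boundary conditions read $w''(0)=\sigma w(0)$, $w'''(0)=(2-\sigma)w'(0)$. For $w(r)=e^r+\kappa k(r)$, the derivatives of order $0,1,2,3$ at $r=0$ are $1+\kappa$, $1+\kappa$, $1-3\kappa$, $1+5\kappa$. Since $\sigma=\frac{1-3\kappa}{1+\kappa}$, both $w(r)$ and $w(-r)$ satisfy the boundary conditions. It is therefore enough to impose
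$$Y_\pm=\kappa\big(F_\pm(\eta)+e^{-z}X_\mp+2ze^{-z}Y_\mp\big),\qquad\kappa X_\pm=E_\pm(\eta)+e^{-z}Y_\mp .$$
Eliminating $X_\mp$ gives $Y_\pm=N_\pm(\eta)/(1-e^{-2z})+\tau Y_\mp$, that is,
$$Y_\pm=\frac{N_\pm(\eta)+\tau N_\mp(\eta)}{(1-e^{-2z})(1-\tau^2)}.$$
Finally, $\sum_\pm(X_\pm E_\pm(y)+Y_\pm F_\pm(y))=\kappa^{-1}\sum_\pm(E_\pm(\eta)E_\pm(y)+Y_\pm N_\pm(y))$, and \eqref{formula} follows.
\end{proof}

Note that $N_\pm\le C$, $\int N_\pm\,d\eta\le C\min\{\ell,1/m\}$ and $(1-e^{-2z})^{-1}\le1+1/(2z)$. Hence \eqref{formula} yields
\begin{equation}\label{est}
0<g_m\le\frac C{m^3}\Big(1+\frac1{m\ell}\Big),\qquad\int_{-\ell}^\ell g_m(y,\eta)\,d\eta\le\frac C{m^4}.
\end{equation}
In particular, $G$ and $G_x$ are continuous. Furthermore, for fixed $m$,
\begin{equation}\label{lim}
2\ell\,g_m(y,\eta)\to\frac{(1+\kappa)^2}{8\kappa(1-\kappa)m^4}=\frac1{(1-\sigma^2)m^4}\qquad\text{as }\ell\to0,\text{ uniformly in }y,\eta .
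\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{t:green}.}
We recall some facts on completely monotone functions on $(0,\infty)$, see \cite[Chapter 1]{SSV}. This class is closed under sums, products and pointwise limits. It contains $s^{-a}$, $e^{-a\sqrt s}$ and $(1+as)^{-1}$ for all $a\ge0$. By Bernstein's theorem, its elements are the Laplace transforms of positive measures on $[0,\infty)$.

Fix $y,\eta$ and expand $(1-e^{-2z})^{-1}$ and $(1-\tau^2)^{-1}$ in geometric series. Then $g_m(y,\eta)$ becomes a series, with nonnegative coefficients independent of $m$, of terms
$$m^{-j}e^{-am}\Big(\frac z{\sinh z}\Big)^n,\qquad j\in\{1,2,3\},\quad a\ge0,\quad n\in\{0,1,2,\dots\}.$$
Each of them is completely monotone in $s=m^2$, because
$$\frac z{\sinh z}=\prod_{i=1}^\infty\Big(1+\frac{4\ell^2s}{i^2\pi^2}\Big)^{-1}.$$
Therefore $g_m(y,\eta)=\int e^{-m^2t}\,d\nu_{y,\eta}(t)$ for a nonzero positive measure $\nu_{y,\eta}$. It has no atom at $t=0$, since $g_m\to0$ as $m\to\infty$. As $\sum_m g_m<\infty$, we may insert this formula in \eqref{G} and apply Fubini's theorem to get \eqref{mix}. \qed

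\medskip
Since $G>0$, the Perron--Frobenius--Jentzsch theorem shows that $\lambda_1(p)$ is simple and is the only eigenvalue with a positive eigenfunction. The same argument applies to $g_1$. Hence, if $p=p(y)$, the first eigenfunction is $\varphi(y)\sin x$, where $\varphi>0$ solves \eqref{ode} with $m=1$ and $f=\lambda_1(p)\,p\,\varphi$. If $p$ is even, so is $\varphi$.

\section{Proof of Theorem \ref{t:x} and Theorem \ref{t:y}}\label{s:2d}

\subsection{Proof of Theorem \ref{t:x}}
Fix $x_0\in(0,\pi/2)$ and write $x':=2x_0-x$. Extend $H_t$, $G$ and all functions on $\Omega$ by zero when $x$ or $\xi$ is not in $(0,\pi)$. For $x,\xi\in I:=(x_0,\pi)$ set
$$K_t^\pm(x,\xi):=H_t(x,\xi)\pm H_t(x,\xi')-H_t(x',\xi)\mp H_t(x',\xi').$$

\begin{lemma}\label{l:K}
For $t>0$ and $x,\xi\in I\setminus\{2x_0\}$ we have
$$K_t^+(x,\xi)>0,\qquad\partial_xK^+_t(x_0,\xi)>0,\qquad K_t^-(x,\xi)\ge0.$$
\end{lemma}

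\begin{proof}
If $x\ge2x_0$, then $K_t^+(x,\xi)=H_t(x,\xi)+H_t(x,\xi')>0$. For $x\in(x_0,2x_0)$, the function $K_t^+(x,\xi)$ solves the heat equation with zero initial datum. It vanishes at $x=x_0$ and is positive at $x=2x_0$. The strong maximum principle and the Hopf lemma give the first two claims.

If $x\ge2x_0$, then $K_t^-(x,\xi)=H_t(x,\xi)-H_t(x,\xi')=K_t^+(\xi,x)\ge0$. For $x\in(x_0,2x_0)$, the function $K_t^-(x,\xi)$ solves the heat equation with nonnegative boundary values and with initial datum $2\delta_\xi$ or $0$. Hence it is nonnegative. In both cases the maximum principle is applied after smoothing the Dirac masses.
\end{proof}

Let $\mathcal K^\pm(x,y;\xi,\eta)$ be defined as $K_t^\pm$, with $G$ in place of $H_t$. By \eqref{mix}, Lemma \ref{l:K} and Fatou's lemma, for all $y,\eta$ and $x,\xi\in I\setminus\{2x_0\}$,
\begin{equation}\label{KK}
\mathcal K^+>0,\qquad\partial_x\mathcal K^+|_{x=x_0}>0,\qquad\mathcal K^-\ge0 .
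\end{equation}

Let $(p,u)$ be an optimal pair, $\lambda:=\lambda_{\alpha,\beta}$ and $f:=pu$. In $\Omega_0:=I\times(-\ell,\ell)$ put
$$S(x,y):=f(x,y)+f(x',y)>0,\qquad D(x,y):=f(x,y)-f(x',y).$$
Note that $D>0$ for $x\ge2x_0$. Using the symmetry of $G$, we obtain
$$\int_\Omega f\,\G f=\mathcal Q(S)+\frac14\iint_{\Omega_0\times\Omega_0}\big(2\mathcal K^+D(x,y)S(\xi,\eta)+\mathcal K^-D(x,y)D(\xi,\eta)\big),$$
where $\mathcal Q(S)$ depends only on $S$.

Wherever $D(x,y)<0$, we exchange the values at $(x,y)$ and $(x',y)$, both for $f$ and for $p$. This produces $\widetilde f$ and $\widetilde p\in P_{\alpha,\beta}$ with $\int\widetilde f^2/\widetilde p=\int f^2/p$. The function $S$ is unchanged, while $D$ becomes $|D|$. If $\{D<0\}$ had positive measure, \eqref{KK} would give $\int\widetilde f\,\G\widetilde f>\int f\,\G f$. Then $\lambda_1(\widetilde p)<\lambda$ by \eqref{dual}, which is impossible. Hence $D\ge0$ a.e.

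Since $u=\lambda\G f$, for $x\in I$ and $|y|\le\ell$ we get
$$u(x,y)-u(x',y)=\frac\lambda2\int_{\Omega_0}(\mathcal K^+S+\mathcal K^-D)\,d\xi\,d\eta\ge\frac\lambda2\int_{\Omega_0}\mathcal K^+S\,d\xi\,d\eta>0.$$
Dividing by $x-x_0$ and letting $x\downarrow x_0$, we find $u_x(x_0,y)>0$ by \eqref{KK}. Letting instead $x_0\uparrow\pi/2$, we find $u(x,y)\ge u(\pi-x,y)$ for $x>\pi/2$. The mirror image of $(p,u)$ is also optimal, so the reverse inequality holds too. This proves \eqref{C1}.

By \eqref{C1}, the level sets of $u$ have measure zero. By optimality, $p$ maximizes $q\mapsto\int_\Omega qu^2$ in $P_{\alpha,\beta}$. Hence $p=\beta$ in $\{u>b\}$ and $p=\alpha$ elsewhere, where $b>0$ is determined by $|\{u>b\}|=\theta|\Omega|$. The description of $\{u>b\}$ and the continuity of $\gamma$ follow from \eqref{C1} and the continuity of $u$. \qed

\medskip
We record a consequence for later use. For an optimal pair write $u=\sum\varphi_m(y)\sin(mx)$ and $f=pu=\sum f_m(y)\sin(mx)$, so that $\varphi_m$ solves \eqref{ode} with right-hand side $\lambda f_m$. Each $f(\cdot,y)$ is a positive superposition of characteristic functions of intervals $(\frac\pi2-a,\frac\pi2+a)$. The integral of $\sin(mx)$ over such an interval is $\frac2m\sin\frac{m\pi}2\sin(ma)$. Therefore
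\begin{equation}\label{fm}
f_m=0\ \text{ for $m$ even},\qquad|f_m|\le f_1,\qquad|f_m|\le C\|u\|_\infty/m .
\end{equation}

\subsection{Proof of Theorem \ref{t:y}-$(i)$}
All limits are taken as $\ell\to0$. By \eqref{est} and \eqref{lim}, $2\ell G\to B$ uniformly, where $B(x,\xi)>0$ is the Green function of $(1-\sigma^2)\,d^4/dx^4$ on $(0,\pi)$ with hinged ends. Put $\gamma_0:=\theta\pi/2$.

\medskip\noindent\textbf{Step 1: convergence.}
Take optimal pairs with $\max u=1$. By \eqref{est} and \eqref{fm}, $|\varphi_m|\le Cm^{-5}$. The function $w=\varphi_m''$ satisfies
$$-w''+2m^2w=m^4\varphi_m-\lambda f_m,\qquad w(\pm\ell)=\sigma m^2\varphi_m(\pm\ell).$$
By the maximum principle $|\varphi_m''|\le Cm^{-3}$, and then $|w''|\le C$. Along a subsequence, by \eqref{lim}, each $\varphi_m$ converges uniformly to a constant $U_m$, and so $\varphi_m''\to\sigma m^2U_m$ uniformly. Set $U(x):=\sum U_m\sin(mx)$. Using $|\sin(mx)|\le m\sin x$ and dominated convergence, we obtain
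\begin{equation}\label{conv}
u\to U,\qquad u_x\to U',\qquad\frac{u_{yy}+\sigma U''}{\sin x}\to0\qquad\text{uniformly}.
\end{equation}

We may also assume that $\lambda\to\lambda_0>0$ and that the averages of $p$ in $y$ converge weakly$^*$ to some $p_0(x)$. Then
$$U(x)=\lambda_0\int_0^\pi B(x,\xi)p_0(\xi)U(\xi)\,d\xi,\qquad U\ge0,\qquad\max U=1.$$
Hence $-U''$ is positive and concave, so $-U''/\sin x$ has a positive lower bound. Since $U$ is symmetric, $U'>0$ in $[0,\pi/2)$. From $|\{u>b\}|=\theta|\Omega|$ we deduce that $b\to U(\frac\pi2-\gamma_0)$ and $\gamma\to\gamma_0$ uniformly. Thus $p_0=\beta$ for $|x-\frac\pi2|<\gamma_0$, and $p_0=\alpha$ elsewhere.

It follows that $\lambda_0$ is the first eigenvalue of the beam with weight $p_0$, which is simple, and that $U$ is its normalized eigenfunction. So the limits do not depend on the subsequence. By \eqref{conv}, $u_{yy}>0$ in $(0,\pi)\times[-\ell,\ell]$ for every optimal pair when $\ell$ is small.

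\medskip\noindent\textbf{Step 2: uniqueness.}
Suppose that, along a sequence $\ell\to0$, there are two optimal pairs $(p_i,u_i)$ with $\delta:=\|\gamma_1-\gamma_2\|_\infty>0$. We normalize them by $u_i(\frac\pi2,0)=1$, which does not affect \eqref{conv}. The difference $v:=u_1-u_2$ satisfies
$$v=\lambda\G(p_1v)+\lambda\G\big((p_1-p_2)u_2\big).$$
The function $p_1-p_2$ has $L^1$ norm at most $C\ell\delta$, and its support shrinks to the lines $\xi=\frac\pi2\pm\gamma_0$. By Theorem \ref{t:x}, its integral over each half $\{\pm(\xi-\frac\pi2)>0\}$ is zero. On the part of the support lying in one half we have, uniformly,
$$2\ell\,G(x,y;\xi,\eta)\,u_2(\xi,\eta)=B(x,\tfrac\pi2\pm\gamma_0)\,U(\tfrac\pi2\pm\gamma_0)+o(1).$$
Therefore $v=\lambda\G(p_1v)+o(\delta)$ uniformly.

We claim that $\|v\|_\infty=o(\delta)$. Otherwise a subsequence of $v/\|v\|_\infty$ converges uniformly to a function $V(x)\not\equiv0$ with $V=\lambda_0\int Bp_0V$ and $V(\frac\pi2)=0$. This is impossible, since $V$ must be a multiple of $U$.

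Subtracting the identities $u_i(\frac\pi2-\gamma_i(y),y)=b_i$, we now find, uniformly in $y$,
$$b_1-b_2=-U'(\tfrac\pi2-\gamma_0)\big(\gamma_1(y)-\gamma_2(y)\big)+o(\delta).$$
The continuous function $\gamma_1-\gamma_2$ has zero mean, so it vanishes somewhere. Hence $b_1-b_2=o(\delta)$, and then $\delta=o(\delta)$, a contradiction.

By uniqueness $p$ and $u$ are even in $y$, and \eqref{C2} follows from $u_{yy}>0$. \qed

\subsection{Proof of Theorem \ref{t:y}-$(ii)$}
We need some information on the homogeneous plate. Its first eigenfunction was computed in \cite{FG}, and its limit as $\ell\to\infty$ is the edge wave of Konenkov \cite{K}.

\begin{lemma}\label{l:hom}
Let $\sigma\in(0,1)$, $\mu:=\lambda_1(1)$, and let $u_0>0$ be the corresponding eigenfunction with $\|u_0\|_2=1$. There exist $\mu_*\in(0,1)$ and $\omega>0$, depending only on $\sigma$, such that for $\ell$ large:
\begin{itemize}
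\item[$(a)$] $0<\mu_*-\mu\le Ce^{-2\omega\ell}$ and $u_0(x,y)\ge c\,e^{-\omega(\ell-|y|)}\sin x$;
\item[$(b)$] $\|v\|_*^2\ge(\mu+c)\|v\|_2^2$ for all $v\in H^2_*$ even in $y$ and orthogonal to $u_0$ in $L^2(\Omega)$;
\item[$(c)$] $\beta\lambda_{\alpha,\beta}\le\mu+Ce^{-2\omega\theta_1\ell}$, where $\theta_1:=\min\{2\theta,1\}>\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\rho\in(1-\sigma,1)$ let $\omega_\pm:=\sqrt{1\pm\rho}$ and
$$\psi(y):=(\rho-1+\sigma)\frac{\cosh(\omega_+y)}{\cosh(\omega_+\ell)}+(\rho+1-\sigma)\frac{\cosh(\omega_-y)}{\cosh(\omega_-\ell)}>0.$$
This function solves \eqref{ode} with $m=1$ and $f=\rho^2\psi$ if and only if
\begin{equation}\label{disp}
\mathcal R(\rho):=\Big(\frac{\rho-1+\sigma}{\rho+1-\sigma}\Big)^2\frac{\omega_+}{\omega_-}=\frac{\tanh(\omega_-\ell)}{\tanh(\omega_+\ell)} .
\end{equation}
The function $\mathcal R$ increases from $0$ to $\infty$ and $\mathcal R'>0$. Define $\rho_*$ by $\mathcal R(\rho_*)=1$, and set $\mu_*:=\rho_*^2$, $\omega:=\sqrt{1-\rho_*}$. By continuity, \eqref{disp} has a solution $\rho<\rho_*$, and $\mu=\rho^2$ since $\psi>0$. As $\omega_->\omega$, we have $0<1-\mathcal R(\rho)\le2e^{-2\omega\ell}$. Hence $\rho_*-\rho\le Ce^{-2\omega\ell}$ and $(\omega_--\omega)\ell\le C$. Since also $\|\psi\|_2\le C$, we obtain $(a)$.

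On the even functions with $\varphi'(\ell)=0$ we have
$$\langle\varphi,\varphi\rangle_1=\int_{-\ell}^\ell(\varphi''^2+2\varphi'^2+\varphi^2).$$
They form a subspace of codimension one, so the second even eigenvalue with $m=1$ is at least $1$. For $m\ge2$, Proposition \ref{p:BF} gives $0<g_m\le g_1/8$, so all eigenvalues are at least $8\mu$. Since $1-\sigma^2\le\mu<\mu_*<1$, this proves $(b)$.

Finally, the function $\Psi(a):=(\rho_*-1+\sigma)e^{-a\sqrt{1+\rho_*}}+(\rho_*+1-\sigma)e^{-\omega a}$ solves the eigenvalue problem with $m=1$ on the half-line $a>0$, with eigenvalue $\mu_*$ and a free end at $a=0$. Hence its energy on $(0,\infty)$ is $\mu_*\int_0^\infty\Psi^2$, and its energy on $(0,2\ell)$ is not larger. Take the weight equal to $\beta$ for $\ell-y<2\theta\ell$ and to $\alpha$ elsewhere, and test with $\Psi(\ell-y)\sin x$. This gives $\beta\lambda_{\alpha,\beta}\le\mu_*+Ce^{-4\omega\theta\ell}$, and $(c)$ follows from $(a)$.
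\end{proof}

Let $\ell$ be large and suppose that an optimal pair satisfies $u_y(\cdot,0)\equiv0$. Write $\lambda:=\lambda_{\alpha,\beta}$ and $\varphi:=\varphi_1$, so that $\varphi'(0)=0$. By Lemma \ref{l:hom}, $\beta\lambda\le1-c$.

\medskip\noindent\textbf{Step 1: estimates on $\varphi$.}
By \eqref{fm} and Proposition \ref{p:BF}, $\varphi_m=0$ for $m$ even and $|\varphi_m|\le m^{-3}\varphi$. Since $\sum_{m\ge3,\ m\text{ odd}}m^{-2}<1/2$, we get
\begin{equation}\label{harnack}
\tfrac12\varphi(y)\sin x\le u(x,y)\le2\varphi(y)\sin x .
\end{equation}
Next, $\varphi$ solves \eqref{ode} with $m=1$ and right-hand side $\lambda f_1$, where $\alpha\varphi\le f_1\le\beta\varphi$. We apply the maximum principle three times.
\begin{itemize}
\item The function $w=\varphi-\varphi''$ satisfies $-w''+w>0$ and $w(\pm\ell)>0$. Hence $\varphi''<\varphi$.
\item The function $w=\varphi''$ satisfies $-w''+2w\ge(1-\beta\lambda)\varphi$ and $w(\pm\ell)>0$. Hence $\varphi''>0$.
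\item Fix $c_0>0$, independent of $\ell$, with $c_0^2\le\min\{\sigma,(1-\beta\lambda)/2\}$. Then $w=\varphi''-c_0^2\varphi$ satisfies $-w''+2w\ge0$ and $w(\pm\ell)\ge0$. Hence $\varphi''\ge c_0^2\varphi$.
\end{itemize}
Since $\varphi'(0)=0$, it follows that
\begin{equation}\label{growth}
\varphi(y_2)\ge\varphi(y_1)\cosh\big(c_0(y_2-y_1)\big)\qquad\text{whenever $y_1$ lies between $0$ and $y_2$.}
\end{equation}

\medskip\noindent\textbf{Step 2: the light material fills a central strip.}
Let $J:=\{y\in(-\ell,\ell):\varphi(y)<b/2\}$, which is either empty or an interval containing $0$. By \eqref{harnack}, $p=\alpha$ in $(0,\pi)\times J$. If $y\notin J$ has distance $d$ from $J\cup\{0\}$, then $\varphi(y)\ge\frac b2\cosh(c_0d)$, and $u(x,y)\le b$ implies $\sin x\le4/\cosh(c_0d)$. So the part of $\{p=\alpha\}$ outside $(0,\pi)\times J$ has measure at most $C$. For $\ell$ large we thus have $J=(-y_-,y_+)$ with
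\begin{equation}\label{sum}
2\overline y-C\le y_++y_-\le2\overline y .
\end{equation}
We may assume $y_+\le y_-$. Then $y_+<\ell$, and so $\varphi(y_+)=b/2$.

Put $r:=\sqrt{\alpha\lambda}$ and $\omega_0:=\sqrt{1-r}$; both are bounded below by a positive constant. Let $\Phi:=(1+r)\varphi-\varphi''$. By Step 1, $r\varphi\le\Phi\le2\varphi$. Since $f_1=\alpha\varphi$ in $J$, we have $\Phi''=\omega_0^2\Phi$ in $J$.

Choose $R$, independent of $\ell$, with $r\cosh(c_0R)>2$. For $\ell$ large $R<y_-$, and \eqref{growth} gives $\Phi(-R)>2\varphi(0)\ge\Phi(0)$. By convexity $\Phi'(-R)<0$, whence
$$b\ge\Phi(-y_-)\ge\Phi(0)\cosh\big(\omega_0(y_--R)\big).$$
On the other hand,
$$\frac{rb}2\le\Phi(y_+)\le\Phi(y_+)+\Phi(-y_+)=2\Phi(0)\cosh(\omega_0y_+).$$
These two inequalities give $y_-\le y_++C$. By \eqref{sum}, $p=\alpha$ in $T:=(0,\pi)\times\{|y|<\overline y-C\}$.

\medskip\noindent\textbf{Step 3: conclusion.}
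Split the identity $\|u\|_*^2-\lambda\int_\Omega pu^2=0$ into the contributions of $\{y>0\}$ and $\{y<0\}$. One of them is nonpositive. Since $u_y(\cdot,0)\equiv0$, the even extension $v$ of $u$ from that half belongs to $H^2_*$. Normalizing $\|v\|_2=1$, we have
$$\|v\|_*^2\le\beta\lambda-(\beta-\alpha)\lambda\int_Tv^2 .$$
Write $v=au_0+v^\perp$ with $v^\perp$ orthogonal to $u_0$ in $L^2(\Omega)$. Lemma \ref{l:hom}-$(b)$ gives
$$\beta\lambda-\mu\ge c\Big(\|v^\perp\|_2^2+\int_Tv^2\Big).$$
Since $a^2+\|v^\perp\|_2^2=1$, we also have
$$\int_Tu_0^2\le a^2\int_Tu_0^2+\|v^\perp\|_2^2\le2\int_Tv^2+3\|v^\perp\|_2^2 .$$
Recalling that $\ell-\overline y=\theta\ell$, we deduce from Lemma \ref{l:hom}-$(a)$ that $\beta\lambda-\mu\ge c\,e^{-2\omega\theta\ell}$. For $\ell$ large this contradicts Lemma \ref{l:hom}-$(c)$.

To finish, recall that $u\in C^1(\overline\Omega)$, see \cite[Section 2]{BF2}. Hence \eqref{C2} implies $u_y(\cdot,0)\equiv0$. So does the evenness of $p$, by the simplicity of $\lambda_1(p)$. Finally, $p(x,-y)$ is a second minimizer. \qed

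\section{Proof of Theorem \ref{t:min}, Theorem \ref{t:thr} and Proposition \ref{p:sharp}}\label{s:1d}

In this section $p=p(y)$, and $\varphi(y)\sin x$ is the positive first eigenfunction. Note that $\varphi\in C^3([-\ell,\ell])$.

\subsection{Proof of Theorem \ref{t:min}-$(i)$}
Here it is useful to display the dependence on $\sigma$. For even $p$, an integration by parts gives
\begin{equation}\label{half}
\lambda_1(p)=\lambda^\sigma(p):=\min_{\substack{\zeta\in H^2(0,\ell)\setminus\{0\}\\\zeta'(0)=0}}\frac{\int_0^\ell(\zeta''^2+2\zeta'^2+\zeta^2)-2\sigma\zeta(\ell)\zeta'(\ell)}{\int_0^\ell p\,\zeta^2}.
\end{equation}
Let $\Lambda$ be the minimum of $\lambda^0$ in $Q_{\alpha,\beta}$. For $\sigma=0$ and $p=\overline p$, constants have quotient $1$ and are not eigenfunctions. Hence $\Lambda<1$.

The eigenfunction need not be increasing for every admissible weight. The key point is that it is increasing for every weight which can compete with $\overline p$.

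\begin{lemma}\label{l:mon}
Let $\sigma\in[0,1)$ and $p\in Q_{\alpha,\beta}$. If $\lambda:=\lambda^\sigma(p)\le\Lambda$, then $\varphi'>0$ in $(0,\ell)$.
\end{lemma}

\begin{proof}
Suppose that $\varphi'\le0$ somewhere in $(0,\ell)$. We claim that the minimum of $\varphi'$ over $[0,\ell]$ is attained at an interior point $y_0$. This is clear if the minimum is zero. A negative minimum is not attained at $0$, where $\varphi'$ vanishes. If it were attained at $\ell$, then $\sigma\varphi(\ell)=\varphi''(\ell)\le0$. Thus $\sigma=0$, $\varphi''(\ell)=0$ and $\varphi'''(\ell)=2\varphi'(\ell)<0$, contradicting minimality. The claim follows, and
$$\varphi'(y_0)\le0,\qquad\varphi''(y_0)=0,\qquad\varphi'''(y_0)\ge0.$$

We multiply the equation by $\varphi$ and integrate over $(0,y_0)$. Since $\varphi'(0)=\varphi'''(0)=0$,
\begin{equation}\label{cut}
\int_0^{y_0}\big(\varphi''^2+2\varphi'^2+(1-\lambda p)\varphi^2\big)=\varphi(y_0)\big(2\varphi'(y_0)-\varphi'''(y_0)\big)\le0.
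\end{equation}
As $\int_0^{y_0}(1-\lambda p)\ge(1-\lambda)y_0>0$, the function $\varphi$ is not constant in $(0,y_0)$.

Now let $a:=y_0/\ell<1$, $\widetilde p(y):=p(ay)$ and $\zeta(y):=\varphi(ay)$. Then $\widetilde p\in Q_{\alpha,\beta}$ and, by \eqref{cut},
$$\int_0^\ell\big(\zeta''^2+2\zeta'^2+(1-\lambda\widetilde p)\zeta^2\big)=\frac1a\int_0^{y_0}\big(a^4\varphi''^2+2a^2\varphi'^2+(1-\lambda p)\varphi^2\big)<0.$$
Hence $\lambda^0(\widetilde p)<\lambda\le\Lambda$, against the definition of $\Lambda$.
\end{proof}

Let $p\ne\overline p$ be as in Lemma \ref{l:mon}. Since $\varphi$ is strictly increasing,
$$\int_0^\ell(\overline p-p)\varphi^2=\int_0^\ell(\overline p-p)\big(\varphi^2-\varphi(\overline y)^2\big)+\varphi(\overline y)^2\int_0^\ell(\overline p-p)>0 .$$
Testing \eqref{half} with $\varphi$, we conclude that
\begin{equation}\label{impl}
p\in Q_{\alpha,\beta}\setminus\{\overline p\},\quad\lambda^\sigma(p)\le\Lambda\qquad\Longrightarrow\qquad\lambda^\sigma(\overline p)<\lambda^\sigma(p).
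\end{equation}

For $\sigma=0$, \eqref{impl} shows that $\Lambda$ is achieved only by $\overline p$. By Lemma \ref{l:mon}, the corresponding eigenfunction is increasing. Using it as a test function in \eqref{half}, we get $\lambda^\sigma(\overline p)\le\Lambda$ for all $\sigma\in[0,1)$. Therefore $\lambda^\sigma(\overline p)<\lambda^\sigma(p)$ for every $p\in Q_{\alpha,\beta}\setminus\{\overline p\}$: this follows from \eqref{impl} if $\lambda^\sigma(p)\le\Lambda$, and is obvious otherwise. The monotonicity of $\overline\varphi$ follows from Lemma \ref{l:mon}. \qed

\subsection{Proof of Theorem \ref{t:min}-$(ii)$}
Let $V$ be the space of the even functions in $H^2(-\ell,\ell)$ and $V_0:=\{\zeta\in V:\zeta'(\ell)=0\}$. The elements of $V_0$ are $H^2$ functions on the circle $\R/2\ell\mathbb Z$, and $\langle\zeta,\zeta\rangle_1=\int(\zeta-\zeta'')^2$ on $V_0$. The function
$$h(y):=\Big(\frac{1+\sigma}{1-\sigma}-\ell\coth\ell\Big)\cosh y+y\sinh y$$
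solves $h''''-2h''+h=0$ and $h'''(\ell)=(2-\sigma)h'(\ell)$. Hence it spans the orthogonal complement of $V_0$ in $V$. It follows that, for even $f$,
\begin{equation}\label{rank}
\iint g_1(y,\eta)f(y)f(\eta)=\iint\Gamma(y-\eta)f(y)f(\eta)+\frac{\big(\int hf\big)^2}{\langle h,h\rangle_1},
\end{equation}
where $\Gamma$ is the kernel of $(1-d^2/dy^2)^{-2}$ on the circle. We have $\Gamma=\int_0^\infty te^{-t}\Theta_t\,dt$, where $\Theta_t$ is the heat kernel of the circle. So $\Gamma$ is even and decreasing in $[0,\ell]$.

Denote by $f^\sharp$ the even rearrangement of $f\ge0$ which is nondecreasing in $|y|$. The rearrangement inequality on the circle \cite{BT} states that, for such a kernel, the first term on the right of \eqref{rank} does not decrease when $f$ is replaced by $f^\sharp$. Our assumption on $\ell$ makes $h$ nonnegative and strictly increasing in $|y|$. By the Hardy--Littlewood inequality, the second term strictly increases unless $f=f^\sharp$.

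Now let $p\in P_{\alpha,\beta}$ be even and $f:=p\varphi$. Again by the Hardy--Littlewood inequality, $\int(f^\sharp)^2/p^\sharp\le\int f^2/p$. Moreover $p^\sharp\in Q_{\alpha,\beta}$, since it is nondecreasing in $|y|$ and has mean $1$. From \eqref{dual} and statement $(i)$ we get
$$\lambda_1(p)\ge\lambda_1(p^\sharp)\ge\lambda_1(\overline p).$$
If equality holds throughout, then $f=f^\sharp$, $p^\sharp=\overline p$, and $f(y)\sin x$ is a maximizer in \eqref{dual} for $\overline p$. So $f$ is a multiple of $\overline p\,\overline\varphi$. Applying the Green operator, $\varphi$ is the same multiple of $\overline\varphi$, whence $p=\overline p$. \qed

\subsection{Proof of Theorem \ref{t:thr}}
Let $p=p(y)\in P_{\alpha,\beta}$, $\lambda:=\lambda_1(p)\le1$ and $\max\varphi=1$. From $\langle\varphi,\varphi\rangle_1\le2\ell$ we get $\int\varphi'^2\le C\ell$, so $\varphi=1+O(\ell)$. The function $w=\varphi''$ solves
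\begin{equation}\label{w}
-w''+2w=(1-\lambda p)\varphi,\qquad w(\pm\ell)=\sigma\varphi(\pm\ell),
\end{equation}
and hence $\varphi''=\sigma+O(\ell)$. Testing the equation with $1$ gives $\int(\varphi-\sigma\varphi'')=\lambda\int p\varphi$, so $\lambda=1-\sigma^2+O(\ell)$.

For small $\ell$, therefore, $\varphi$ is strictly convex. A minimizer $p$ maximizes $q\mapsto\int q\varphi^2$, so it equals $\alpha$ on a sublevel set of $\varphi$ and $\beta$ elsewhere. Thus it is one of the weights
$$p_d:=\beta-(\beta-\alpha)\chi_{(d-\overline y,\,d+\overline y)},\qquad|d|\le\theta\ell .$$
Here $p_0=\overline p$, while $p_{\pm\theta\ell}$ are the two one-sided weights. The map $d\mapsto\lambda_1(p_d)$ is even. Since the eigenvalue is simple, its derivative is
\begin{equation}\label{der}
\lambda(\beta-\alpha)\,\frac{\varphi(d+\overline y)^2-\varphi(d-\overline y)^2}{\int p_d\varphi^2}.
\end{equation}

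Let $p=p_d$ with $d>0$, and use the subscripts $e$ and $o$ for even and odd parts. Since $\varphi_e''=\sigma+O(\ell)$,
\begin{equation}\label{ev}
\varphi_e(d+\overline y)-\varphi_e(d-\overline y)=2d\overline y\,(\sigma+O(\ell)).
\end{equation}
Put $s:=\max|\varphi_o'|$ and note that $\|p_o\|_{L^1}\le Cd$. The odd part of the right-hand side of the equation in \eqref{w} has $L^1$ norm at most $C(d+\ell^2s)$, and the odd part of the boundary values is at most $\ell s$. The Dirichlet Green function of $-w''+2w$ is bounded by $\ell$. Hence
$$|\varphi_o''|\le C\ell(s+d),\qquad\varphi_o'=\varphi_o'(0)+O\big(\ell^2(s+d)\big).$$
Testing the eigenvalue equation with the function $y$ gives
$$\int_{-\ell}^\ell\big(2(1-\sigma)\varphi_o'-\sigma y\varphi_o''+y\varphi_o\big)=\lambda\int_{-\ell}^\ell y\,(p_o\varphi_e+p_e\varphi_o).$$
Since $\int y\,p_d=-2\ell(\beta-1)d$, this reads
$$4\ell(1-\sigma)\varphi_o'(0)=-2\ell(1-\sigma^2)(\beta-1)d+O\big(\ell^2(s+d)\big).$$
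So $s=O(d)$ and $\varphi_o'=-\frac d2\big((1+\sigma)(\beta-1)+O(\ell)\big)$. Together with \eqref{ev}, this yields
$$\varphi(d+\overline y)-\varphi(d-\overline y)=(1+\sigma)\,d\,\overline y\,\big(\beta_*-\beta+O(\ell)\big).$$
By \eqref{der}, for small $\ell$ the map $d\mapsto\lambda_1(p_d)$ is strictly increasing in $[0,\theta\ell]$ if $\beta<\beta_*$, and strictly decreasing if $\beta>\beta_*$. \qed

\subsection{Proof of Proposition \ref{p:sharp}}
$(i)$ Since $\beta\mu_*>1$, by dilating a bump function we find $R>0$ and $\zeta\in C_c^\infty(0,R)$ with $\int(\zeta''^2+2\zeta'^2+\zeta^2)<\beta\mu_*\int\zeta^2$. Let $z_0:=R(\beta-1)/(1-\alpha)$ and consider the even weights given for $y\ge0$ by
$$p_1:=\begin{cases}\alpha&\text{in }[0,z_0]\\1+\frac{R(\beta-1)}{\ell-z_0}&\text{in }(z_0,\ell),\end{cases}\qquad
p_2:=\begin{cases}\alpha&\text{in }[0,z_0]\\\beta&\text{in }(z_0,z_0+R)\\1&\text{in }[z_0+R,\ell).\end{cases}$$
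For $\ell$ large both are in $\overline P_{\alpha,\beta}$. After redefining $p_2=p_1$ at $y=z_0+R$, they satisfy the assumption of Proposition \ref{p:old}-$(i)$ with $z=z_0+R$. Testing with $\zeta(y-z_0)$ shows that $\lambda_1(p_2)$ is bounded by a number smaller than $\mu_*$ and independent of $\ell$. On the other hand, $\lambda_1(p_1)\ge\lambda_1(1)/\max p_1\to\mu_*$ as $\ell\to\infty$. Hence $\lambda_1(p_1)>\lambda_1(p_2)$ for $\ell$ large.

\medskip
$(ii)$ First take $\sigma=0$ and $p=1+\varepsilon q$, with $q$ even and of zero mean. For $\varepsilon=0$ the first eigenpair is $\lambda=1$, $\varphi\equiv1$. Set $A(y):=\int_0^yq$, and let $\mathcal T$ be the inverse of $2-d^2/dy^2$ on $(0,\ell)$, with a Dirichlet condition at $0$ and a Neumann condition at $\ell$. Expanding the simple eigenvalue gives $\varphi'=-\varepsilon\mathcal TA+O(\varepsilon^2)$ and
$$\lambda_1(p)=1-\frac{\varepsilon^2}\ell\int_0^\ell A\,\mathcal TA+O(\varepsilon^3).$$

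Choose $q=-2$ in $(0,\ell/3)$ and $q=1$ in $(\ell/3,\ell)$. Then $p=\overline p$, with $\alpha=1-2\varepsilon$ and $\beta=1+\varepsilon$, and $A(y)=-\min\{2y,\ell-y\}$. Replacing $q(y)$ with $q(\ell-y)$ in $(0,\ell)$ gives another even weight in $P_{\alpha,\beta}$, and turns $A(y)$ into $-A(\ell-y)$.

The kernel of $\mathcal T$ is the Dirichlet kernel, which is invariant under this reflection, plus a positive multiple of $\sinh(\sqrt2y)\sinh(\sqrt2\eta)$. Since $|A(y)|>|A(\ell-y)|$ for $0<y<\ell/2$, the reflection strictly increases $\int A\,\mathcal TA$. For small $\varepsilon$, the reflected weight therefore has a smaller first eigenvalue than $\overline p$. By continuity the same holds for small $\sigma>0$. \qed

\end{document}
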